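\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\title{Exact Limits of Output Feedback Stabilization of Linear Systems
with Event-triggered Sampling and Dynamic Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{frontmatter}
\begin{abstract}
We study a linear plant whose measurements and control inputs both travel over
digital links. Each link has $M$ symbols, a prescribed dwell-time $\tau$ between
packets, and an unknown delay of at most $\delta$. Let $h$ be the sum of the positive
real parts of the eigenvalues of the plant. We show that a stabilizable and
detectable plant can be stabilized by some triggering and quantization scheme if and
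only if $M>e^{h\tau}(1-e^{-h\delta})$ on both links. We then determine the best
possible performance when neither the initial state nor the disturbances have a known
bound. The input-to-state gain can be made linear up to a power of a logarithm, and
we find exactly which powers and which exponential decay rates are achievable, also
under a budget on the average number of packets. A linear gain is achievable if and
only if neither link has delay uncertainty. In that case a single symbol suffices,
whatever dwell-times are prescribed.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A feedback loop closed over a digital network needs a rule for when to transmit and
a rule for what to put in each packet. Event-triggered sampling \cite{Tab} supplies
the first, and dynamic quantization \cite{BL} the second. Tanwani, Prieur and
Fiacchini \cite{TPF} combined the two for output feedback, on both sides of the
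controller. For a stabilizable and observable plant, with exact time-stamps and
suitably initialized quantizers, they proved asymptotic stability and the existence
of positive dwell-times. Their dwell-times and alphabet sizes come out of a Lyapunov
analysis. They observe a trade-off between the two, but do not identify its limit.
Related designs give sufficient packet sizes for a prescribed decay rate \cite{TC},
and for input-to-state stability (ISS) with distributed sensors \cite{ADH}.

For periodic transmission the limit is the data-rate theorem \cite{HOV,TM}. Event
times carry additional information, and over a delay-free link the bit rate can be
made arbitrarily small \cite{KB}. The loss caused by bounded delays is studied for
scalar plants in \cite{Ling,LBA}. Khojasteh et al.\ \cite{KTCF} give necessary
conditions and sufficient conditions for one prescribed triggering rule and leave
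other rules open; \cite{KHCF} treats practical stability under disturbances.
Conditions that apply to all encoders are known for a slotted channel with a free
symbol \cite{PHL}, and for a scalar plant with random delays \cite{KFR}. The relevance
of zero-error capacity to stabilization was established in \cite{MS}, and zero-error
capacities of timing channels with bounded delay were computed in \cite{KP,KST}.

A second question is how robust the loop can be. With finitely many symbols per unit
time, neither a finite gain \cite{Mar} nor an exponential estimate that is linear in
the initial state \cite{Col} is possible. ISS with a nonlinear gain is possible
\cite{LN}, even near the minimal data rate \cite{SL}; the most recent design we know
is \cite{ZY}. These schemes enlarge the quantizer range geometrically until the state
is recaptured, and their gains are not claimed to be optimal. The recent
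rate--performance bounds of \cite{MKH} concern disturbance-free plants with initial
states in a known annulus.

This paper answers both questions for the two-link loop of \cite{TPF}, with bounded
delays added. Let $\lambda$ be the largest real part of an eigenvalue of the plant,
let $h_\sigma$ be the sum of the positive real parts of the eigenvalues after a shift
by $\sigma$, and let $R$ be the smaller of the two link capacities defined below. The
contributions, collected in Corollary~\ref{cor:main}, are as follows.
\begin{itemize}
\item Stabilization is possible if and only if $h_0<R$. Without a packet budget, this
says that $M>e^{h_0\tau}(1-e^{-h_0\delta})$ on both links. The necessity covers every
causal triggering rule and quantizer.
\item For $R<\infty$, an ISS estimate with decay rate $\sigma$, overshoot of order
$s(1+|\ln s|)^{\kappa_0}$ and disturbance gain of order $s(1+|\ln s|)^{\kappa_1}$ is
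achievable if and only if $h_\sigma<R$, $\kappa_0>(\lambda+\sigma)/R$ and
$\kappa_1>\lambda/R$. To our knowledge, neither gains of this order nor matching
lower bounds were known, even for scalar plants.
\item With exact time-stamps, as in \cite{TPF}, one symbol and any prescribed
dwell-times give global exponential stability with a linear disturbance gain.
Detectability replaces observability, and no bound on the initial state is needed.
\end{itemize}

Several tools are borrowed. The timing codes and the characteristic equation for the
capacity follow \cite{KP,KST}, and the volume argument is that of \cite{HOV,TM}. The
observation that an overflow bounds the quantizer range by the disturbance underlies
\cite{LN,SL,ZY}. We add two ingredients. After an overflow, the sensor announces the
new range by an interruptible universal code for the integers, in the manner of
\cite{Eli}, so that no search is needed. For the converse, we show that the need to
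react to a disturbance at any moment always consumes a positive part of the capacity.

\section{Problem Setup}

The plant is
\begin{equation}\label{eq:plant}
\dot x=Ax+Bu+w,\qquad y=Cx+v,\qquad x(0)=x_0\in\R^n .
\end{equation}
The disturbance $d=(w,v)$ is measurable and locally essentially bounded, and
$\|d\|_t$ is its essential supremum on $[0,t]$. Nothing is known about $x_0$ or $d$.
Norms are Euclidean. With the eigenvalues $\lambda_i$ of $A$ repeated by
multiplicity, put
\[
\lambda:=\max_i\re\lambda_i,\qquad
h_\sigma:=\sum_{i=1}^n\max\{0,\re\lambda_i+\sigma\},\qquad h:=h_0 .
\]
We assume throughout:
\begin{enumerate}[label={\bf(A\arabic*)}]
\item $(A,B)$ is stabilizable and $(A,C)$ is detectable.
\item $\lambda\ge0$.
\end{enumerate}
No output feedback can stabilize the plant without (A1), and none is needed without
(A2). Call $\sigma>0$ \emph{admissible} if (A1) also holds for $A+\sigma I$. The
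admissible values form an interval $(0,\sigma_{\max})$, with $\sigma_{\max}=\infty$
for a controllable and observable plant.

\subsection{Information Processing in the Loop}

An output link joins the sensor to the controller, and an input link joins the
controller to the actuator. Each has its own integer $M\ge1$ and its own numbers
$\tau>0$, $\delta\ge0$ and $r\in(0,1/\tau]$, with the following meaning.
\begin{enumerate}[label={\bf(L\arabic*)}]
\item A packet carries one of $M$ symbols. The sending times satisfy $t_1\ge0$ and
$t_{i+1}-t_i\ge\tau$.
\item The packet sent at $t_i$ arrives at an unknown time in $[t_i,t_i+\delta]$.
Packets arrive in the order sent. The receiver sees only symbols and arrival times.
\item For some constant $b$, common to all trajectories, at most $rt+b$ packets are
sent during $[0,t]$, for every $t$.
\end{enumerate}
The choice $r=1/\tau$ makes (L3) redundant, and we then say that there is no budget.
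Exact time-stamps correspond to $\delta=0$.

A \emph{scheme} consists of three deterministic causal maps that share a clock. The
sensor maps $y$ to packets, the controller maps arrivals to packets, and the actuator
maps arrivals to a locally bounded measurable input $u$. They start from fixed
internal states and must respect (L1) and (L3). For every $x_0$, $d$ and causal
choice of delays, the loop must have a unique solution, whose restriction to $[0,t)$
depends on $d$ only through its restriction to $[0,t)$.

Let $H(a,a'):=(a+a')\ln(a+a')-a\ln a-a'\ln a'$, with $0\ln0=0$. The \emph{capacity}
of a link is $\infty$ if $\delta=0$, and otherwise it is the positive number
\begin{equation}\label{eq:cap}
\max_{0\le\rho\le r}f_\delta(\rho),\qquad
f_\delta(\rho):=\rho\ln M+H\Big(\rho,\frac{1-\rho\tau}{\delta}\Big).
\end{equation}
Without a budget, fact (F2) in \ref{app:facts} shows that this number is the positive
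root $\xi$ of
\begin{equation}\label{eq:root}
Me^{-\xi\tau}+e^{-\xi\delta}=1 .
\end{equation}
We write $R$ for the smaller of the two capacities.

\subsection{Control Objective}

For $\kappa\ge0$, let $\varphi_\kappa(s):=s(1+\kappa+|\ln s|)^\kappa$ and
$\varphi_\kappa(0):=0$. This function is of class $\mathcal K_\infty$, and
$\varphi_0(s)=s$. Given $\sigma>0$ and $\kappa_0,\kappa_1\ge0$, we ask for a scheme
and a constant $c$ such that
\begin{equation}\label{eq:iss}
|x(t)|\le c\,e^{-\sigma t}\varphi_{\kappa_0}(|x_0|)+c\,\varphi_{\kappa_1}(\|d\|_t)
\end{equation}
for all $t\ge0$, all $x_0$ and $d$, and all delays. For $R<\infty$, the decisive
conditions will be
\begin{equation}\label{eq:cond}
\boxed{\;h_\sigma<R,\qquad \kappa_0>\frac{\lambda+\sigma}{R},\qquad
\kappa_1>\frac{\lambda}{R}.\;}
\end{equation}
From now on, $c$ denotes a positive constant that may change from line to line. It
never depends on time, $x_0$, $d$ or the delays.

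\subsection{Controller Structure}

Time is divided into blocks $[kT,(k+1)T)$, on which the input takes a constant value
$u_k$. Put $F:=e^{AT}$ and $G:=\int_0^Te^{As}B\,ds$. The sensor runs the observer
\begin{equation}\label{eq:obs}
\dot{\hat x}=A\hat x+Bu+L(y-C\hat x),\qquad \hat x(0)=0,
\end{equation}
and at time $kT$ it selects a quantized correction $q_k\in\R^n$. The corrections
drive the estimator and feedback law
\begin{equation}\label{eq:ctrl}
z_{k+1}=Fz_k+Gu_k+q_k,\qquad u_k=K(z_k-q_{k-1}),\qquad z_0=q_{-1}=0 .
\end{equation}
The sensor keeps a copy of \eqref{eq:ctrl}, so it knows $u$ and
$e_k:=\hat x(kT)-z_k$ without acknowledgments. The parameters $T$, $K$ and $L$ are
fixed in the next section.

\section{Output Processing Unit}\label{sec:out}

In Sections~\ref{sec:out} and~\ref{sec:in}, $\sigma$ is admissible, and either
$R<\infty$ and \eqref{eq:cond} holds, or $R=\infty$ and $\kappa_0=\kappa_1=0$.

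\subsection{Choice of the Transmission Times}

A \emph{$T$-code} for a link is a set of packet patterns, including the empty one,
with two properties. First, each pattern has at most $rT$ packets, at least $\tau$
apart and all sent during $[0,T-\tau-\delta]$. Second, the arrivals determine the
pattern, whatever the delays. Sending one pattern per block respects (L1) and (L3),
and each pattern is decoded before its block ends. The next two lemmas are proved in
\ref{app:proofs}.

\begin{lemma}\label{lem:code}
Let $R'>0$ be smaller than the capacity of a link. For all large $T$ the link has a
$T$-code with at least $e^{R'T}+4$ patterns. If $\delta=0$, it has a countably
infinite $T$-code with at most one packet per pattern.
\end{lemma}

\begin{lemma}\label{lem:cover}
Let $\sigma'>0$. As $T\to\infty$, the image of the unit ball under $e^{AT}$ can be
covered by at most $e^{(h_{\sigma'}+o(1))T}$ balls of radius $\frac12e^{-\sigma'T}$.
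\end{lemma}

Choose an admissible $\sigma'>\sigma$ and a number $R'$ with $h_{\sigma'}<R'<R$. If
$R<\infty$, choose them so that also $\kappa_0R'>\lambda+\sigma'$ and
$\kappa_1R'>\lambda$. This is possible because the inequalities in \eqref{eq:cond}
are strict. Take $L$ so that the eigenvalues of $A-LC$ have real parts below
$-\sigma'$, and put
\[
\theta:=e^{-\sigma'T},\qquad \Lambda:=2\|F\|\ge2,\qquad N:=\lceil e^{R'T}\rceil\ge2 .
\]
We have $\Lambda=e^{(\lambda+o(1))T}$. By the two lemmas and fact (F3), we can
therefore fix a large $T$ with the following properties.
\begin{enumerate}[label={\bf(D\arabic*)}]
\item Both links have $T$-codes with at least $N+3$ patterns, and with infinitely
many if $\delta=0$.
\item There are points $Q_0=0,Q_1,\dots,Q_{N-1}$ such that, whenever $|e|\le1$, some
$a$ satisfies $|Fe-Q_a|\le\theta/2$.
\item If $R<\infty$, then $\Lambda\le N^{\kappa_1}$ and
$\Lambda/\theta\le N^{\kappa_0}$.
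\item For some $K$, the spectral radius of $F+GK$ is less than $\theta$.
\end{enumerate}

\subsection{Output Quantization}

By (D1), each link can carry one \emph{letter} per block. The letters are the digits
$0,\dots,N-1$ and three markers $\oplus,\ominus,\#$. The digit $0$ is assigned to the
empty pattern. The \emph{header} of an integer $m$ consists of its sign marker
($\oplus$ for $m\ge0$), the base-$N$ digits of $|m|$, and $\#$. Its length satisfies
\begin{equation}\label{eq:len}
\ell(m)\le3+\log_N(1+|m|).
\end{equation}
If $R=\infty$, we instead give each integer $m$ a letter of its own as header, so
that $\ell(m)=1$.

The sensor stores a predicted range $\bar\nu_k$, with $\bar\nu_0=0$, and a buffer,
initially empty. At time $kT$ it performs (S1), followed by either (S2) or (S3).
\begin{enumerate}[label={\bf(S\arabic*)}]
\item If $|e_k|>\bar\nu_k$, an \emph{overflow} occurs. The sensor takes the integer
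$m$ with $2^{m-1}<|e_k|\le2^m$, sets $\nu_k:=2^m$, and overwrites the buffer with the
header of $m$. Otherwise it sets $\nu_k:=\bar\nu_k$.
\item If the buffer is not empty, the sensor removes its first letter and sends it.
It sets $q_k:=0$ and $\bar\nu_{k+1}:=\Lambda\nu_k$.
\item If the buffer is empty, the sensor sends the smallest digit $a$ with
$|Fe_k-\nu_kQ_a|\le\theta\nu_k/2$. It sets $q_k:=\nu_kQ_a$ and
$\bar\nu_{k+1}:=\theta\nu_k$.
\end{enumerate}
Step (S1) ensures $|e_k|\le\nu_k$, so the digit in (S3) exists by (D2). In (S3) the
sensor is silent unless $|Fe_k|>\theta\nu_k/2$. In both (S2) and (S3),
\begin{equation}\label{eq:half}
|Fe_k-q_k|\le\bar\nu_{k+1}/2 .
\end{equation}
Before the first overflow, $\nu_k=0$ and $q_k=0$. If the last overflow up to step $k$
occurred at step $j$, with integer $m$, then
\begin{equation}\label{eq:nu}
\nu_k=2^m\Lambda^{\min\{k-j,\,\ell(m)\}}\,\theta^{\max\{k-j-\ell(m),\,0\}} .
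\end{equation}

The letters sent at steps $0,\dots,k$ determine $q_k$. Indeed, the first letter of a
header is never used in any other position, so the receiver knows $j$. If that header
was not complete before step $k$, then $q_k=0$. Otherwise the receiver knows $m$,
hence $\nu_k$ by \eqref{eq:nu}, and hence $q_k$.

\subsection{Convergence of the Estimation Error}

Write $\Phi_k:=e^{-\sigma kT}\varphi_{\kappa_0}(|x_0|)+\varphi_{\kappa_1}(\|d\|_{kT})$.

\begin{thm}\label{thm:est}
If the input is given by \eqref{eq:ctrl} and the sensor follows {\rm(S1)--(S3)}, then
\[
\nu_k+|q_k|+|x(kT)-z_k|\le c\,\Phi_k\qquad\text{for all }k\ge0 .
\]
\end{thm}

\begin{proof}
\emph{Step 1: Error dynamics.} The error $\tilde x:=x-\hat x$ satisfies
$\dot{\tilde x}=(A-LC)\tilde x+w-Lv$, so
\begin{equation}\label{eq:xt}
|\tilde x(t)|\le c\,(e^{-\sigma't}|x_0|+\|d\|_t).
\end{equation}
Integrating \eqref{eq:obs} over a block and subtracting \eqref{eq:ctrl} gives
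$e_0=0$ and
\[
e_{k+1}=Fe_k-q_k+\omega_k,\qquad
\omega_k:=\int_{kT}^{(k+1)T}e^{A((k+1)T-s)}L\big(C\tilde x(s)+v(s)\big)\,ds .
\]
By \eqref{eq:xt}, $|\omega_{j-1}|\le c\max\{\theta^j|x_0|,\|d\|_{jT}\}$ for $j\ge1$.

\emph{Step 2: Size of an overflow.} Suppose that an overflow with integer $m$ occurs
at step $j$. Then $j\ge1$, because $e_0=0$. By \eqref{eq:half},
\[
|e_j|\le\bar\nu_j/2+|\omega_{j-1}|<|e_j|/2+|\omega_{j-1}| .
\]
Consequently
\begin{equation}\label{eq:m}
2^m<2|e_j|<4|\omega_{j-1}|\le c\max\{\theta^j|x_0|,\|d\|_{jT}\}.
\end{equation}
This holds also when the overflow interrupts an earlier header.

\emph{Step 3: Growth during a header.} Let $j$ be the last overflow up to step $k$;
if there is none, then $\nu_k=0$. Equation \eqref{eq:nu} gives both
$\nu_k\le2^m\Lambda^{\ell(m)}$ and $\nu_k\le2^m(\Lambda/\theta)^{\ell(m)}\theta^{k-j}$.
We also have
\[
\Lambda^{\ell(m)}\le c(1+|m|)^{\kappa_1},\qquad
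(\Lambda/\theta)^{\ell(m)}\le c(1+|m|)^{\kappa_0}.
\]
These follow from \eqref{eq:len} and (D3) if $R<\infty$, and from $\ell(m)=1$ if
$R=\infty$. Since $1+|m|\le2(1+|\ln2^m|)$, we obtain
\begin{equation}\label{eq:two}
\nu_k\le c\,\varphi_{\kappa_1}(2^m)\qquad\text{and}\qquad
\nu_k\le c\,\theta^{k-j}\varphi_{\kappa_0}(2^m).
\end{equation}

We now use the properties of $\varphi_\kappa$ listed in (F1). If the maximum in
\eqref{eq:m} is $\|d\|_{jT}$, the first bound in \eqref{eq:two} gives
$\nu_k\le c\,\varphi_{\kappa_1}(\|d\|_{kT})$. Otherwise the second bound gives
\[
\nu_k\le c\,\theta^{k-j}\varphi_{\kappa_0}(\theta^j)\varphi_{\kappa_0}(|x_0|)
\le c\,\theta^k(1+k)^{\kappa_0}\varphi_{\kappa_0}(|x_0|)
\le c\,e^{-\sigma kT}\varphi_{\kappa_0}(|x_0|),
\]
because $\sigma<\sigma'$. Thus $\nu_k\le c\,\Phi_k$. The remaining terms are bounded
using $|q_k|\le\nu_k\max_a|Q_a|$, $|x(kT)-z_k|\le|\tilde x(kT)|+\nu_k$, and
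\eqref{eq:xt}.
\end{proof}

\section{Input Processing Unit}\label{sec:in}

\subsection{Transmission to the Actuator}

The controller decodes the letter of block $k$ before time $(k+1)T$. It forwards this
letter during block $k+1$, using the $T$-code of the input link. At time $kT$ the
actuator therefore knows $q_0,\dots,q_{k-2}$. This is enough to evaluate
\eqref{eq:ctrl}: we have $u_0=0$ and $u_k=K(Fz_{k-1}+Gu_{k-1})$ for $k\ge1$, and by
induction $z_{k-1}$ and $u_{k-1}$ depend only on these corrections.

If the input link has $\delta=0$, the recursion can instead stay in the controller.
The controller knows $u_k$ at time $(k-1)T$, and the possible values of the $u_k$
form a countable set. By Lemma~\ref{lem:code}, one packet per block conveys $u_k$.
The actuator then only decodes and holds the received value.

\subsection{Stability of the Plant}

\begin{thm}\label{thm:suff}
Let $\sigma$ be admissible. Suppose that either $R<\infty$ and \eqref{eq:cond} holds,
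or $R=\infty$ and $\kappa_0=\kappa_1=0$. Then the scheme constructed above respects
the dwell-times, alphabets and budgets of both links, and achieves \eqref{eq:iss}.
Its input is piecewise constant and satisfies the same estimate.
\end{thm}

\begin{proof}
The link constraints hold by the definition of a $T$-code. All letters are decoded
correctly and in time, so the trajectory does not depend on the delays. By
\eqref{eq:ctrl},
\[
z_{k+1}=(F+GK)z_k+q_k-GKq_{k-1},
\]
and $\|(F+GK)^i\|\le c\,\theta^i$ by (D4). Theorem~\ref{thm:est} and
$\Phi_i\le e^{\sigma(k-i)T}\Phi_k$ for $i\le k$ give
\[
|z_k|\le c\sum_{i<k}\theta^{k-i}\Phi_i
\le c\,\Phi_k\sum_{i<k}e^{-(\sigma'-\sigma)(k-i)T}\le c\,\Phi_k .
\]
Hence $|u_k|+|x(kT)|\le c\,\Phi_k$. For $t\in[kT,(k+1)T)$, variation of constants
gives $|x(t)|\le c\,(|x(kT)|+|u_k|+\|d\|_t)$, and \eqref{eq:iss} follows.
\end{proof}

\section{Necessity of the Conditions}

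We now consider an arbitrary scheme, which need not use blocks or an observer. The
arguments remain valid if the sensor measures the whole state and both senders learn
the arrival times of their packets.

\subsection{Counting the Possible Arrivals}

Assume $R<\infty$, and select a link of capacity $R$, with parameters
$M,\tau,\delta,r$. Set $v=0$ and let the other link deliver instantly. On the selected
link, put $t_0':=-\tau$ and deliver the packet sent at $t_i$ at the time
\[
t_i':=\min\{t\ge t_i:\ t\in t_{i-1}'+\tau+\delta\{0,1,2,\dots\}\}.
\]
This causal rule preserves order, and $t_i'-t_i<\delta$. The last inequality follows
from minimality unless $t_i'=t_{i-1}'+\tau$. In that case either $i=1$ and
$t_1'=t_1=0$, or, by induction, $t_i'<t_{i-1}+\delta+\tau\le t_i+\delta$.

Call a pair $(x_0,w)$ an \emph{experiment}. We record its arrivals as an infinite
word, starting at time $0$. If a packet arrives at the current time, we write its
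symbol and advance by $\tau$. Otherwise we write a blank and advance by $\delta$. No
arrival is skipped. A finite word $W$ has a duration $D(W)$ and a number of packets
$\#W$. For $t>0$, let $W_t$ be the shortest prefix with duration at least $t$. It
determines the arrivals during $[0,t)$. Hence, whichever link was selected,
\begin{equation}\label{eq:det}
W_t\ \text{determines the input }u\text{ on }[0,t).
\end{equation}

\begin{lemma}\label{lem:count}
Over all experiments, $W_t$ takes at most $c\,e^{Rt}$ values.
\end{lemma}

\begin{proof}
Take $p,\xi,\eta$ from (F2). Draw an infinite word with independent entries, giving
probability $p/M$ to each symbol and $1-p$ to the blank. It begins with $W$ with
probability $P(W)=e^{-\xi D(W)-\eta\#W}$. Every $W_t$ that occurs satisfies
$D(W_t)<t+\max\{\tau,\delta\}$ and $\#W_t\le rt+b$. Since $\xi+\eta r=R$,
\begin{equation}\label{eq:mass}
P(W_t)\ge c^{-1}e^{-Rt}.
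\end{equation}
For fixed $t$, none of these words is a proper prefix of another, so their
probabilities sum to at most one.
\end{proof}

The next lemma shows that a robust scheme cannot use the whole capacity near the
origin. Let $\zeta$ be a unit vector with $\zeta^*A=(\lambda+\mathrm i\beta)\zeta^*$,
where $\beta\in\R$. Let $\bar w$ be the bounded real signal of (F4), which satisfies
$\zeta^*\bar w(t)=e^{\mathrm i\beta t}$. Put
\[
c_w:=\sup_t|\bar w(t)|\ge1,\qquad E(t):=\int_0^te^{\lambda s}\,ds .
\]
Applying $\bar w$ for a time $t$ contributes $e^{\mathrm i\beta t}E(t)$ to $\zeta^*x$.
By (A2), $E(t)\to\infty$.

\begin{lemma}\label{lem:quiet}
Suppose that $|x(t)|\le g(\max\{|x_0|,\|w\|_\infty\})$ for all $t$ and all
experiments with bounded $w$, where $g\in\mathcal K_\infty$. Then there are
$\eps\in(0,1)$ and $R_1\in(0,R)$ such that $W_t$ takes at most $c\,e^{R_1t}$ values
over the \emph{quiet} experiments, meaning those with $|x_0|\le\eps$ and
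$\|w\|_\infty\le\eps$.
\end{lemma}

\begin{proof}
Choose $T_0$ with $E(T_0)>2g(c_w)$, and then $\eps\in(0,1)$ with
\begin{equation}\label{eq:eps}
(1-\eps)E(T_0)-2g(\eps)e^{\lambda T_0}>2g(c_w).
\end{equation}
Let $k_0:=\lceil T_0/\min\{\tau,\delta\}\rceil$, and let $\mathcal T$ be the set of
finite prefixes of words of quiet experiments. We claim that every $W\in\mathcal T$
has an extension by $k_0$ entries that is not in $\mathcal T$.

Let $W$ come from a quiet experiment $(x_0,w)$, and put $s_0:=D(W)$. Keep $w$ on
$[0,s_0)$ and replace it by $\bar w(\cdot-s_0)$ afterwards. Call the resulting state
$x'$. All entries of $W$ are decided before time $s_0$, so by causality the new word
still begins with $W$. Let $W'$ be its prefix with $k_0$ more entries. Then
$D(W')\ge s_0+T_0$.

Suppose that $W'$ also comes from a quiet experiment, with state $x''$. By
\eqref{eq:det}, $x'$ and $x''$ receive the same input up to time $s_0+T_0$. The
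difference $\Delta:=\zeta^*(x'-x'')$ satisfies $|\Delta(s_0)|\le2g(\eps)$, since
$x'(s_0)$ is a state of the original quiet experiment. The disturbance acting on
$x''$ is at most $\eps$, so variation of constants gives
\[
|\Delta(s_0+T_0)|\ge E(T_0)-\eps E(T_0)-2g(\eps)e^{\lambda T_0}.
\]
The hypothesis, however, gives $|\Delta(s_0+T_0)|\le2g(c_w)$. This contradicts
\eqref{eq:eps} and proves the claim.

Let $p_0:=\min\{p/M,1-p\}$. By the claim and induction on $i$, the first $ik_0$
entries of the random word of Lemma~\ref{lem:count} belong to $\mathcal T$ with
probability at most $(1-p_0^{k_0})^i$. Each $W_t$ has at least
$t/\max\{\tau,\delta\}$ entries. Hence the words $W_t$ of quiet experiments have
total probability at most $c\,e^{-\alpha t}$, for some $\alpha\in(0,R)$. By
\eqref{eq:mass}, we can take $R_1:=R-\alpha$.
\end{proof}

\subsection{The Exact Trade-off}

\begin{thm}\label{thm:nec}
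Let $R<\infty$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If a scheme makes $x(t)\to0$ for $d=0$, all delays, and all $x_0$ in a
neighborhood of the origin, then $h<R$.
\item If a scheme achieves \eqref{eq:iss} with $\sigma>0$ and
$\kappa_0,\kappa_1\ge0$, then \eqref{eq:cond} holds.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: Volumes.} For $\sigma\ge0$, let $X_\sigma$ be the real spectral subspace
of $A$ for the eigenvalues with real part above $-\sigma$. Let $n_\sigma$ be its
dimension and $\pi$ the spectral projection onto it. For $x_0\in X_\sigma$ and $w=0$,
\eqref{eq:det} shows that $\pi x(t)-e^{At}x_0$ depends only on $W_t$. So the initial
states in $X_\sigma$ that produce a given $W_t$ and satisfy
$|x(t)|\le\varrho e^{-\sigma t}$ lie in an ellipsoid of volume at most
\begin{equation}\label{eq:vol}
c\,(\varrho e^{-\sigma t})^{n_\sigma}\det\big(e^{-At}|_{X_\sigma}\big)
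=c\,\varrho^{n_\sigma}e^{-h_\sigma t},
\end{equation}
with $c$ independent of $\varrho>0$.

\emph{Step 2: Proof of (i).} Suppose that $h\ge R$, so that $n_0\ge1$. Let
$\mathcal B$ be a ball in $X_0$ from which all trajectories converge. Given
$\varrho>0$, let $S_j$ be the set of $x_0\in\mathcal B$ with $|x(t)|\le\varrho$ for
all $t\ge j$. By Lemma~\ref{lem:count} and \eqref{eq:vol}, the outer measure of $S_j$
is at most $c\,\varrho^{n_0}e^{(R-h)j}\le c\,\varrho^{n_0}$. The sets $S_j$ increase
to $\mathcal B$, and Lebesgue outer measure is continuous along increasing unions.
Thus $\mathcal B$ has volume at most $c\,\varrho^{n_0}$ for every $\varrho>0$, which
is impossible.

\emph{Step 3: The decay rate in (ii).} Estimate \eqref{eq:iss} implies the hypothesis
of Lemma~\ref{lem:quiet}; take $\eps$ and $R_1$ from that lemma. All
$x_0\in X_\sigma$ with $|x_0|\le\eps$ satisfy $|x(t)|\le c\,e^{-\sigma t}$ when
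$w=0$. By \eqref{eq:vol}, the volume of this ball is at most
$c\,e^{(R_1-h_\sigma)t}$ for every $t>0$. Hence $h_\sigma\le R_1<R$.

\emph{Step 4: The exponents in (ii).} Put $s_m:=\eps2^{-m}$, and consider any family
of quiet experiments indexed by $m=0,1,2,\dots$. By Lemma~\ref{lem:quiet} and the
pigeonhole principle, for each $t$ there are $m<m'\le c\,e^{R_1t}$ that give the same
$W_t$, and hence the same input on $[0,t)$. For these indices,
\begin{equation}\label{eq:sm}
s_m-s_{m'}\ge s_m/2,\qquad
\varphi_\kappa(s_m)/s_m\le c(1+m)^\kappa\le c\,e^{\kappa R_1t}.
\end{equation}

First take $w=0$ and $x_0=s_m\bar x$, where $\bar x$ is a real unit vector with
$\zeta^*\bar x\ne0$. Subtracting the two trajectories and using \eqref{eq:iss} gives
\[
(s_m-s_{m'})\,e^{\lambda t}|\zeta^*\bar x|\le c\,e^{-\sigma t}\varphi_{\kappa_0}(s_m).
\]
By \eqref{eq:sm}, $e^{(\lambda+\sigma)t}\le c\,e^{\kappa_0R_1t}$ for all $t$. Thus
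$\kappa_0\ge(\lambda+\sigma)/R_1>(\lambda+\sigma)/R$.

Next take $x_0=0$ and $w=s_m\bar w/c_w$. The same subtraction gives
\begin{equation}\label{eq:gain}
(s_m-s_{m'})E(t)\le c\,\varphi_{\kappa_1}(s_m),
\end{equation}
so $E(t)\le c\,e^{\kappa_1R_1t}$ for all $t$. Since $E$ is unbounded, $\kappa_1>0$.
Since $E(t)\ge e^{\lambda(t-1)}$ for $t\ge1$, also $\kappa_1R_1\ge\lambda$. Therefore
$\kappa_1R>\lambda$.
\end{proof}

\begin{cor}\label{cor:main}
Assume {\rm(A1)} and {\rm(A2)}.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $R<\infty$ and $\sigma$ is admissible, then \eqref{eq:iss} is achievable if
and only if \eqref{eq:cond} holds.
\item Local convergence in the sense of Theorem~\ref{thm:nec}{\rm(i)} and global ISS
are each achievable if and only if $h<R$. Without budgets, this holds if and only if
both links satisfy
\begin{equation}\label{eq:trade}
\boxed{\;M>e^{h\tau}\big(1-e^{-h\delta}\big).\;}
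\end{equation}
\item Estimate \eqref{eq:iss} with $\kappa_0=\kappa_1=0$ is achievable if and only if
$\delta=0$ on both links. It is then achievable for every admissible $\sigma$, with
$M=1$ and arbitrary dwell-times and budgets.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (a) and (c) combine Theorems~\ref{thm:suff} and~\ref{thm:nec}(ii). In (b),
necessity is Theorem~\ref{thm:nec}(i), since ISS implies convergence for $d=0$. If
$h<R<\infty$, then \eqref{eq:cond} holds for small $\sigma$ and large
$\kappa_0,\kappa_1$; the case $R=\infty$ is (c). For $\delta>0$, the left side of
\eqref{eq:root} is decreasing, so its root exceeds $h$ exactly when
$Me^{-h\tau}+e^{-h\delta}>1$. This is \eqref{eq:trade}. For $\delta=0$,
\eqref{eq:trade} always holds.
\end{proof}

\begin{rem}[Sampling versus quantization]
As $\delta\to\infty$, the threshold in \eqref{eq:trade} increases to the value
$e^{h\tau}$ of the data-rate theorem. Thus $M\ge e^{h\tau}$ suffices for every delay
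bound, with no reliance on precise timing. At $\delta=\tau$ the condition is
$M+1>e^{h\tau}$. Silence then acts as one extra symbol, and \eqref{eq:cap} becomes an
entropy expression of the kind found in \cite{PHL}.
\end{rem}

\begin{rem}[Arbitrary gains]
Gains outside the family $\varphi_\kappa$ cannot improve the exponent. Let
$\lambda>0$ and $R<\infty$, and let $\gamma\in\mathcal K_\infty$ be the disturbance
gain of any ISS scheme. Lemma~\ref{lem:quiet} applies, and \eqref{eq:gain} holds with
$\gamma$ in place of $\varphi_{\kappa_1}$. The index $m\le c\,e^{R_1t}$ in that
inequality must tend to infinity with $t$. This proves the first of the bounds
\[
\limsup_{s\to0}\frac{\ln(\gamma(s)/s)}{\ln\ln(1/s)}>\frac\lambda R,\qquad
\limsup_{s\to\infty}\frac{\ln(\gamma(s)/s)}{\ln\ln s}\ge\frac\lambda R .
\]
The second follows from the same argument with amplitudes $2^m$, the larger of the
two indices, and Lemma~\ref{lem:count}.
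\end{rem}

\section{Illustrative Example}

Take the plant used in \cite{TPF},
\[
A=\begin{bmatrix}1&1\\0&0.5\end{bmatrix},\qquad
B=\begin{bmatrix}0\\1\end{bmatrix},\qquad C=\begin{bmatrix}1&0\end{bmatrix},
\]
for which $\lambda=1$ and $h_\sigma=1.5+2\sigma$. The design given there uses $7$ bits
per output packet and $9$ bits per input packet, with exact time-stamps. In that
setting, Corollary~\ref{cor:main}(c) needs no payload at all, for any dwell-time.

Now take two identical links with $\tau=1$ and no budget. By \eqref{eq:trade},
stabilization is possible exactly when $\delta<\delta^*$, where, to three decimals,
\[
\begin{array}{c|ccccc}
M&1&2&3&4&\ge5\\\hline
\delta^*&0.168&0.394&0.738&1.487&\infty
\end{array}
\]

Finally, let $M=2$ and $\tau=\delta=1/2$. Periodic transmission that ignores timing
carries $2\ln2<1.5$ nats per unit time and cannot stabilize the plant. The capacity,
however, is $R=2\ln3\approx2.197$. The achievable decay rates are those below
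$(R-1.5)/2\approx0.349$, and the achievable exponents $\kappa_1$ are those above
$1/R\approx0.455$. Solving $f_\delta(r)=1.5$ shows that the threshold budget for
stabilization is about $0.516$ packets per unit time.

\section{Conclusions}

For a loop with one output link and one input link, we have found the exact relation
between alphabet size, dwell-time, delay bound and packet budget that permits
stabilization, together with the achievable decay rates and gain exponents. The
scheme that attains these limits differs from the algorithm of \cite{TPF}. It tests
for events on a common clock, and when the input link has delay uncertainty it runs
the linear recursion \eqref{eq:ctrl} at the actuator. Theorem~\ref{thm:nec} shows that
no other causal scheme reaches a larger parameter range. We have not optimized the
block length $T$ or the constant in \eqref{eq:iss}, and both may be large near the
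boundary of \eqref{eq:cond}. Packet loss or reordering, clock drift, and several
separate sensors are not covered.

\appendix

\section{Proofs of Lemmas}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
If $\delta=0$, take $T>\max\{\tau+1,1/r\}$. Use the empty pattern and, for each
integer $k\ge1$, a single packet sent at time $1/k$.

Let $\delta>0$. By continuity, there are $\rho\in(0,r)$ and $\delta'>\delta$ with
$f_{\delta'}(\rho)>R'$. Put
\[
T':=T-\tau-\delta,\qquad i:=\lfloor\rho T'\rfloor,\qquad
j:=\lfloor(1-\rho\tau)T'/\delta'\rfloor .
\]
Arrange, in any order, $i$ packets, each followed by a wait of length $\tau$, and $j$
pauses of length $\delta'$. The total duration is at most $T'$. By Stirling's
formula, this gives
\[
M^i\binom{i+j}{i}=e^{(f_{\delta'}(\rho)+o(1))T}
\]
distinct patterns, to which we add the empty one.

Suppose the receiver knows that the previous packet was sent at time $s$, with
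$s:=-\tau$ initially. The next packet is sent at $s+\tau+k\delta'$ for some integer
$k\ge0$, and arrives at most $\delta$ later. Since $\delta<\delta'$, the arrival time
determines $k$. By induction, the receiver recovers the whole pattern.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
After scaling by $e^{\sigma'T}$, we must cover an ellipsoid by balls of radius $1/2$.
Its semi-axes are the singular values $s_1\ge\dots\ge s_n$ of $e^{(A+\sigma'I)T}$. A
cube of side $1/\sqrt n$ fits in such a ball. Covering the circumscribed box by these
cubes requires at most
\[
\prod_{i=1}^n(1+2\sqrt n\,s_i)\le(1+2\sqrt n)^n\max_{0\le k\le n}s_1\cdots s_k
\]
of them. The product $s_1\cdots s_k$ is the norm of the $k$th exterior power of
$e^{(A+\sigma'I)T}$. That power has the form $e^{A_kT}$, where each eigenvalue of
$A_k$ is a sum of $k$ of the numbers $\lambda_i+\sigma'$, with distinct indices. These
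sums have real part at most $h_{\sigma'}$, so the norm is at most
$c(1+T)^{c}e^{h_{\sigma'}T}$.
\end{proof}

\section{Basic Facts}\label{app:facts}

\begin{enumerate}[label={\bf(F\arabic*)}]
\item The function $\varphi_\kappa$ is increasing, $s\le\varphi_\kappa(s)$, and
$\varphi_\kappa(ss')\le\varphi_\kappa(s)\varphi_\kappa(s')$. The first property
follows by differentiation, and the last from $|\ln ss'|\le|\ln s|+|\ln s'|$.

\item If $\delta>0$, there are $p\in(0,1)$, $\xi>0$ and $\eta\ge0$ such that
$p/M=e^{-\xi\tau-\eta}$, $1-p=e^{-\xi\delta}$, and the capacity equals $\xi+\eta r$.
Without a budget, one can take $\eta=0$ and $\xi=\xi^*$, the root of \eqref{eq:root}.

To see this, let $\xi\in(0,\xi^*]$ and set
\[
p:=1-e^{-\xi\delta},\qquad \eta:=\ln(M/p)-\xi\tau\ge0,\qquad
\rho(\xi):=\frac{p}{p\tau+(1-p)\delta}.
\]
Gibbs' inequality states that $H(a,a')\le-a\ln p-a'\ln(1-p)$, with equality when
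$a/(a+a')=p$. It gives $f_\delta(\rho)\le\xi+\eta\rho$, with equality at
$\rho=\rho(\xi)$. The function $\rho(\xi)$ increases continuously from $0$ to
$\rho(\xi^*)<1/\tau$. If $r\ge\rho(\xi^*)$, take $\xi=\xi^*$, for which $\eta=0$.
Otherwise take $\xi$ with $\rho(\xi)=r$. In both cases the maximum in \eqref{eq:cap}
is $\xi+\eta r$.

\item A controllable pair remains controllable under zero-order-hold sampling with
period $T$, provided that no two eigenvalues differ by a nonzero integer multiple of
$2\pi\mathrm i/T$ \cite[Section~3.4]{Son}. This excludes only countably many $T$.
Apply this to the controllable part of $(A,B)$. If $\sigma'$ is admissible, the
remaining eigenvalues of $F$ have modulus below $e^{-\sigma'T}$, so pole placement
gives (D4).

\item There is a bounded real signal $\bar w$ with
$\zeta^*\bar w(t)=e^{\mathrm i\beta t}$. If $\beta=0$, choose $\zeta$ real and
$\bar w=\zeta$. If $\beta\ne0$, the real and imaginary parts of $\zeta$ are linearly
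independent. The map $w\mapsto\zeta^*w$ from $\R^n$ to $\mathbb C$ then has a
real-linear right inverse, which we apply to $e^{\mathrm i\beta t}$.
\end{enumerate}

\end{document}
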